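\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{os}[lem]{Remark}
\newtheorem{defi}[lem]{Definition}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\qed}{\nobreak\hfill$\square$\par\medbreak}
\newcommand{\bound}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rp}{\mathop{\rm Re}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\Mx}{\mathcal{M}}
\newcommand{\Nk}{\mathcal{N}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\sq}[1]{[\![\,#1\,]\!]}

\begin{document}

\title{Maximal regularity for non-autonomous forms:\\ a necessary and sufficient condition}
\author{Claude}
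\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation $\partial_t u(t)+A(t)u(t)=f(t)$, where the operators $A(t)$ are associated, in a Hilbert space $H$, with bounded coercive forms $\fra(t,\cdot,\cdot)$ on a fixed space $V$. For $2<p<\infty$ we determine all the forms, a priori only measurable in $t$, which have maximal $L^p$ regularity for every choice of $H$. They are characterized by a square function estimate for Galerkin projections, in which neither $H$ nor the evolution equation appears. This yields a converse to the theorem of Ouhabaz and Spina: its conclusion forces the form to be, up to a scalar factor, H\"older continuous of every order less than $1/2$. It also yields maximal regularity at the critical exponent, where it fails in general. Symmetric elliptic and Schr\"odinger operators with measurable coefficients have maximal $L^p-L^2$ regularity if the coefficients depend smoothly on a $1/2$-H\"older path in a Hilbert space, and almost surely if they depend smoothly on an It\^o process.
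\end{abstract}

\section{Introduction}

Let $V$ and $H$ be Hilbert spaces such that $V$ is densely and continuously embedded in $H$. We then call $H$ a \emph{pivot space} for $V$. Let $\fra(t,\cdot,\cdot)$ be bounded and coercive sesquilinear forms on $V$ and let $A(t)$ be the associated operators in $H$. This paper deals with the Cauchy problem
\begin{equation}\label{problem}
\left\{
\begin{array}{ll}
\partial_t u(t)+A(t)u(t)=f(t),& t\in [a,b], \\
u(a)=0, \end{array}\right.
\end{equation}
and with the question whether $\partial_tu$ belongs to $L^p(a,b;H)$ whenever $f$ does. This property, maximal $L^p$ regularity, is the linear estimate behind the fixed point approach to quasilinear equations. It always holds when the form does not depend on $t$, by a theorem of de Simon \cite{deSimon}. Lions \cite{lions} proved it for $p=2$ and symmetric forms of class $C^1$, and asked how much regularity in time is really needed. The history of this problem is told in \cite{ADF}.

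Ouhabaz and Spina \cite{OS} obtained maximal regularity for all $p\in(1,\infty)$ when
\begin{equation}\label{holder}
|\fra(t,u,v)-\fra(s,u,v)|\le K|t-s|^\beta\|u\|_V\|v\|_V
\end{equation}
for some $\beta>1/2$, and Haak and Ouhabaz \cite{HO} replaced this by a Dini condition. Dier and Zacher \cite{DZ} and Fackler \cite{Fa2} assumed fractional Sobolev regularity of order larger than $1/2$. For $p=2$, Dier \cite{Dier} treated symmetric forms of bounded variation, and Achache and Ouhabaz \cite{AO} treated forms of class $H^{1/2}$ under the Kato square root property and a local smallness condition. Auscher and Egert \cite{AE} considered elliptic operators whose coefficients have half a time derivative in $BMO$.

In the opposite direction, Fackler \cite{Fa1} constructed a symmetric form which satisfies (\ref{holder}) with $\beta=1/2$ and does not have maximal regularity. Counterexamples in divergence form were found by Bechtel, Mooney and Veraar \cite{BMV} and, with $\beta=1/2$ and a real scalar coefficient, by Niebel \cite{Niebel}. We also mention that Shakhmurov and Shahmurov \cite{SS} describe the sets of one-dimensional coefficients among which one may switch arbitrarily while keeping a uniform maximal regularity estimate.

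The exponent $1/2$ is therefore critical, in the sense that the class of $1/2$-H\"older forms contains a bad member. This does not tell us which forms are good. To our knowledge it was not even known whether a good form must have any regularity at all. Now (\ref{holder}), like Lions' own hypothesis, makes no reference to $H$, so that it gives maximal regularity in \emph{every} pivot space. The weakest hypothesis of this kind is thus a description of all the forms with that property, and our purpose is to give such a description for $2<p<\infty$.

Denote by $\Pi_W(t)$ the Galerkin projection onto a closed subspace $W$ of $V$, defined by $\Pi_W(t)x\in W$ and $\fra(t,x-\Pi_W(t)x,w)=0$ for $w\in W$. Take closed subspaces $V_1\supset V_2\supset\cdots$ and $\phi\in V'$ vanishing on $V_1$, and let $v(t)$ solve the stationary problem $\fra(t,v(t),\cdot)=\phi$. Then $\Pi_{V_j}(t)v(t)=0$ for all $j$, and our condition measures how fast this orthogonality is lost. It requires that, on every compact interval $I$ and uniformly in the subspaces,
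\begin{equation}\label{intro}
\int_I\bigg(\sum_{j\ge1}2^{3j}\Big(\int_{|s-t|<2^{-j}}\|(\Pi_{V_j}(t)-\Pi_{V_{j+1}}(t))v(s)\|_V\,ds\Big)^2\bigg)^{p/2}dt\le C\|\phi\|_{V'}^p .
\end{equation}
We prove in Theorem \ref{main} that, for $2<p<\infty$, a form has maximal $L^p$ regularity in every pivot space if and only if (\ref{intro}) holds. We do not assume continuity, symmetry or the Kato square root property.

Both implications have concrete consequences. The necessity gives a converse to the theorem of Ouhabaz and Spina: if its conclusion holds then, after division by a scalar function, the form satisfies (\ref{holder}) locally for every $\beta<1/2$ (Theorem \ref{converse}). The sufficiency shows that regularity in the operator norm need not be assumed, since half a derivative in $L^p$ for each orbit $t\mapsto\fra(t,v,\cdot)$ is enough (Proposition \ref{sobolev}). It also applies to forms which do not have half a derivative, because at the time scale $2^{-j}$ only one block of the increment enters (\ref{intro}). In this way we obtain maximal regularity for elliptic and Schr\"odinger operators driven by a $1/2$-H\"older path or by an It\^o process (Theorem \ref{paths}). A Brownian path is neither $1/2$-H\"older, nor in $H^{1/2}$, nor of bounded variation, so none of the results quoted above covers this case.

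The characterization has two limitations. For one prescribed space $H$ our condition is sufficient but in general not necessary. Moreover, the equivalence is proved for $p>2$ only. For $p\le2$ we obtain a necessary condition and a sufficient one, both of order $1/2$, and they do not coincide.

The proof of sufficiency starts from a variant of the representation formula with frozen coefficients of Acquistapace and Terreni \cite{AT}, also used in \cite{HM} and \cite{HO}. We estimate it block by block and reduce it to constant vectors, in the spirit of the $T(1)$ theorem. The proof of necessity rests on the resonance between oscillations in time and the spectrum of $A(t)$, which is the mechanism of the examples in \cite{Fa1} and \cite{Niebel}. In those papers the form is built to fit the space; here the form is given and we adapt $H$ to it.

\bigskip
\noindent\textbf{Notation.} The norm and the inner product of $V$ are $\|\cdot\|$ and $((\cdot,\cdot))$, and $\|\cdot\|_r$ is the norm of $L^r(\R)$ or of $L^r(\R;V)$. We write $E_L$ for the orthogonal projection onto a closed subspace $L$ of $V$, $\Mx$ for the Hardy-Littlewood maximal operator on $\R$, and $D_hy(t)=y(t+h)-y(t)$. The letters $I$ and $J$ denote compact intervals.

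\section{Background material}

\subsection{Forms and pivot spaces}

Throughout, $V$ is a complex separable Hilbert space of infinite dimension and $\fra(t,\cdot,\cdot)$, $t\in\R$, are sesquilinear forms on $V$. We assume that there are $M,\delta>0$ such that, for all $u,v\in V$,
\begin{itemize}
\item[(i)] $t\mapsto\fra(t,u,v)$ is measurable;
\item[(ii)] $|\fra(t,u,v)|\le M\|u\|\|v\|$ for all $t$;
\item[(iii)] $\Rp\fra(t,u,u)\ge\delta\|u\|^2$ for all $t$.
\end{itemize}
A form given on $[0,T]$ is extended by its values at the endpoints. Adding a multiple of the inner product of a given pivot space $H$ does not affect maximal regularity in $H$, so (iii) is no restriction in the applications.

We identify $V'$ with $V$ by the Riesz theorem and define $B(t),R(t)\in\bound(V)$ by
$$\fra(t,u,v)=((B(t)u,v)),\qquad R(t)=B(t)^{-1}.$$
Both are strongly measurable, $\|R(t)\|\le1/\delta$ and $\Rp((R(t)\phi,\phi))\ge\delta M^{-2}\|\phi\|^2$.

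If $H$ is a pivot space, then $(u,v)_H=((Gu,v))$ on $V$ for a bounded, non-negative and injective operator $G$. Every such $G$ arises in this way, and $G$ is compact exactly when the embedding is. The operator $G^{1/2}$ extends to a unitary map from $H$ onto $V$. As usual, $u\in D(A(t))$ and $A(t)u=f$ mean that $u\in V$, $f\in H$ and $\fra(t,u,v)=(f,v)_H$ for all $v\in V$. Equivalently, $B(t)u=G^{1/2}g$, where $g\in V$ is the image of $f$ under the unitary map.

\subsection{Non-autonomous equations}

\begin{defi}
Let $1<p<\infty$. We write $\fra\in MR(p,H)$ if, for every $J=[a,b]$ and every $f\in L^p(J;H)$, there is a unique $u\in W^{1,p}(J;H)$ with $u(t)\in D(A(t))$ a.e.\ which solves (\ref{problem}).
\end{defi}

In terms of $G$, the problem is to find, for $g\in L^p(J;V)$, a function $u\in L^p(J;V)$ such that $G^{1/2}u\in W^{1,p}(J;V)$ and
\begin{equation}\label{probG}
G^{1/2}(G^{1/2}u)'+B(t)u=G^{1/2}g,\qquad (G^{1/2}u)(a)=0 .
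\end{equation}
This makes sense for every bounded $G\ge0$, injective or not. Taking the inner product with $u(t)$ we find $\frac12\frac{d}{dt}\|G^{1/2}u\|^2+\delta\|u\|^2\le\|g\|\|G^{1/2}u\|$. Hence (\ref{probG}) has at most one solution, and
\begin{equation}\label{energy}
\|G^{1/2}u(t)\|\le\int_a^t\|g(s)\|\,ds .
\end{equation}
Let $\Cc_p(G,J)$ be the least constant $C$ such that (\ref{probG}) has, for every $g$, a solution with $\|(G^{1/2}u)'\|_{L^p(J)}\le C\|g\|_{L^p(J)}$. We set $\Cc_p(G,J)=\infty$ if there is none. By (\ref{energy}) and the closed graph theorem, $\fra\in MR(p,H)$ if and only if $\Cc_p(G,J)<\infty$ for all $J$.

\begin{lem}\label{lsc}
If $G_n\to G$ in $\bound(V)$, then $\Cc_p(G,J)\le\liminf_n\Cc_p(G_n,J)$.
\end{lem}
{\sc Proof.} We may suppose that $\Cc_p(G_n,J)$ has a finite limit. Fix $g$ and let $u_n$ be the corresponding solutions. Then $G_n^{1/2}u_n$ is bounded in $W^{1,p}(J;V)$ and, by the equation, $u_n$ is bounded in $L^p(J;V)$. Since $G_n^{1/2}\to G^{1/2}$ in norm, any weak limit point of $u_n$ solves (\ref{probG}) and satisfies the required bound.\qed

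\subsection{Galerkin projections}\label{galerkin}

For a closed subspace $L$ of $V$ set
\begin{equation}\label{Gamma}
\Gamma_L(t)=R(t)\big(E_LR(t)|_L\big)^{-1}E_L ,
\end{equation}
where the inverse exists by the Lax-Milgram lemma. Thus $\Gamma_L(t)x$ is the only vector in $R(t)L$ with $x-\Gamma_L(t)x\perp L$, and $1-\Gamma_L(t)$ is the Galerkin projection $\Pi_{L^\perp}(t)$. The operator $\Gamma_L(t)$ does not change when $R(t)$ is multiplied by a non-zero scalar. It satisfies
\begin{equation}\label{GammaLip}
\|\Gamma_L(t)\|\le C,\qquad\|\Gamma_L(t)-\Gamma_L(s)\|\le C\|R(t)-R(s)\|,
\end{equation}
with $C=C(M,\delta)$. If $L^1\subset L^2\subset\cdots$ have dense union in $L$, then $\Gamma_{L^m}(t)\to\Gamma_L(t)$ strongly. This is the convergence of the Galerkin method for the coercive form $((R(t)\cdot,\cdot))$.

A \emph{chain} is a sequence $L_0\subset L_1\subset\cdots$ of closed subspaces of $V$, repetitions being allowed. It is \emph{finite} if its union has finite dimension. We put $L_j=\{0\}$ for $j<0$ and
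$$E_{\le j}=E_{L_j},\qquad E_{>j}=E_{\ge j+1}=1-E_{L_j},\qquad E_j=E_{L_j}-E_{L_{j-1}},$$
$$P_j(t)=\Gamma_{L_j}(t)-\Gamma_{L_{j-1}}(t).$$
The following properties are immediate from the description of $\Gamma_L(t)$:
\begin{equation}\label{P1}
P_j(t)=P_j(t)E_{\le j},\qquad P_j(t)R(t)=P_j(t)R(t)E_{\ge j},
\end{equation}
\begin{equation}\label{P2}
P_j(t)x\perp L_{j-1},\qquad B(t)P_j(t)x\in L_j\qquad(x\in V).
\end{equation}

\subsection{Functions of the time variable}

For a non-negative function $\varphi(t,s)$, and for a sequence of $V$-valued functions $\Phi_j(t,s)$, we set
$$\Av_j\varphi(t)=2^j\int_{|s-t|<2^{-j}}\varphi(t,s)\,ds,$$
$$\sq{\Phi_j(t,s)}_{r,I}=\Big\|\Big(\sum_{j\ge1}2^j\big(\Av_j\|\Phi_j\|\big)^2\Big)^{1/2}\Big\|_{L^r(I)}.$$
Inside the double bracket the letters $j,t,s$ always have these roles. The bracket is subadditive and monotone with respect to $\|\Phi_j\|$, and Fatou's lemma applies to it. If $y:\R\to V$ and $o_k=\Av_k\|y(s)-y(t)\|$, then
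\begin{equation}\label{osc}
\|D_hy(t)\|\le o_k(t)+o_k(t+h)\qquad(|h|\le2^{-k}),
\end{equation}
as one sees by averaging the triangle inequality over the points $s$ within $2^{-k}$ of both $t$ and $t+h$.

We denote by $y^{[n]}$ the step function obtained by averaging $y$ over the dyadic intervals of length $2^{-n}$. It satisfies
\begin{equation}\label{dyadic}
\|y-y^{[n]}\|_r\le2\sup_{|h|\le2^{-n}}\|D_hy\|_r .
\end{equation}
We shall use the Fefferman-Stein inequality \cite{FS}: for $1<r<\infty$,
\begin{equation}\label{FS}
\Big\|\Big(\sum_k(\Mx g_k)^2\Big)^{1/2}\Big\|_r\le C_r\Big\|\Big(\sum_k|g_k|^2\Big)^{1/2}\Big\|_r .
\end{equation}

\begin{defi}
A bounded and strongly measurable function $\Theta:\R\to\bound(V)$ belongs to the class $\Nk_p$ if for every $I$ there is $C_I$ such that
$$\|(D_h\Theta)\phi\|_{L^p(I;V)}\le C_I|h|^{1/2}\|\phi\|\qquad(\phi\in V,\ |h|\le1).$$
\end{defi}

In other words, the orbits $\Theta(\cdot)\phi$ are locally in the Nikolskii space $B^{1/2}_{p,\infty}$. For $p>2$ this space embeds into $C^\alpha$ (see \cite{Simon}), where from now on
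$$\alpha=\frac12-\frac1p .$$
Applying the embedding to a countable dense set of vectors $\phi$, we see that if $\Theta\in\Nk_p$ and $p>2$, then
\begin{equation}\label{emb}
\|\Theta(t)-\Theta(s)\|_{\bound(V)}\le C_I|t-s|^\alpha
\end{equation}
for all $t,s\in I$ outside a null set. Such null sets will be discarded without further mention.

\section{Maximal regularity in all pivot spaces}\label{sec3}

\begin{defi}
The form $\fra$ satisfies condition $(S_p)$ if for every $I$ there is a constant $K$ such that
\begin{equation}\label{Sp}
\sq{P_j(t)R(s)\phi}_{p,I}\le K\|\phi\|
\end{equation}
for every chain $(L_j)$ and every $\phi\in L_0$.
\end{defi}

This is (\ref{intro}), with $V_j=L_{j-1}^\perp$. Our main result is the following.

\begin{teo}\label{main}
Let $\fra$ satisfy (i), (ii), (iii) and let $2<p<\infty$. The following assertions are equivalent.
\begin{itemize}
\item[(a)] $\fra\in MR(p,H)$ for every pivot space $H$.
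\item[(b)] $\fra\in MR(p,H)$ for every pivot space $H$ in which $V$ is compactly embedded.
\item[(c)] $\fra$ satisfies $(S_p)$.
\end{itemize}
If they hold, then $\fra\in MR(r,H)$ for every $H$ and every $r\in(1,p]$, with a constant which depends on $H$ only through a bound for the norm of the embedding $V\subset H$.
\end{teo}

Clearly (a) implies (b). In this section we show that (c) implies (a) and the last assertion. The remaining implication is proved in Section \ref{sec4}. We need some preliminary lemmas.

Multiplication of $\fra$ by a scalar function, bounded above and below, does not affect $(S_p)$. We remove this freedom as follows. Fix a unit vector $e\in V$ and set
$$c(t)=((R(t)e,e)),\qquad\tR(t)=R(t)/c(t),\qquad\tB(t)=\tR(t)^{-1}=c(t)B(t).$$
Note that $\delta M^{-2}\le|c(t)|\le1/\delta$. Given $\phi\in V$ and $k\ge1$, the chain with $L_j=\C\phi$ for $0\le j<k$ and $L_j=V$ for $j\ge k$ will be called \emph{elementary}.

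\begin{lem}\label{normal}
Let $1<p<\infty$ and suppose that, for every $I$, (\ref{Sp}) holds uniformly for the elementary chains. Then $\tR\in\Nk_p$.
\end{lem}
{\sc Proof.} Let $d_\phi(t,s)$ be the distance from $R(s)\phi$ to $\C R(t)\phi$. For an elementary chain $P_k=1-\Gamma_{\C\phi}$, so $d_\phi(t,s)\le\|P_k(t)R(s)\phi\|$ and
\begin{equation}\label{dphi}
\|\Av_kd_\phi\|_{L^p(I)}\le K2^{-k/2}\|\phi\|\qquad(k\ge1).
\end{equation}
Let $\phi\perp e$ be a unit vector. Fix $t,s$ and put $d=d_e+d_\phi+d_{e+\phi}$ and $X=B(t)R(s)$. There are scalars $\lambda,\mu,\nu$ with
$$\|Xe-\lambda e\|+\|X\phi-\mu\phi\|+\|X(e+\phi)-\nu(e+\phi)\|\le Md .$$
By linearity $\|(\lambda-\nu)e+(\mu-\nu)\phi\|\le Md$, whence $|\lambda-\mu|\le2Md$. Therefore $\|R(s)\psi-\lambda R(t)\psi\|\le Cd$ for $\psi=e$ and for $\psi=\phi$. In particular $|c(s)-\lambda c(t)|\le Cd$, and so
$$\|\tR(s)\psi-\tR(t)\psi\|\le Cd(t,s)\qquad(\psi=e,\phi).$$
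The claim follows from (\ref{dphi}), (\ref{osc}) and the decomposition $V=\C e\oplus e^\perp$.\qed

In the rest of this section $2<p<\infty$, $1<r\le p$, and $\sigma$ is a fixed number with $1/p<\sigma<1/2$.

\begin{lem}\label{boot}
Let $\Theta\in\Nk_p$ and let $y\in L^r(\R;V)$ be supported in $I$. If
$$\|D_hy\|_r\le Z|h|^{1/2}+C_0\|(D_h\Theta)y\|_r\qquad(|h|\le1),$$
then $\|D_hy\|_r\le C(Z+\|y\|_r)|h|^{1/2}$ for $|h|\le1$, with $C$ independent of $y$ and $Z$. In particular, if the operators $\Theta(t)$ have uniformly bounded inverses, then $\Theta^{-1}\in\Nk_p$.
\end{lem}
{\sc Proof.} Let $w$ be supported in $I+[-1,1]$ and constant on the dyadic intervals of length $2^{-n}$. H\"older's inequality on each of these intervals gives
$$\|(D_h\Theta)w\|_r\le C|h|^{1/2}2^{n/p}\|w\|_r .$$
Put $Y_\eta=\|y\|_r+\sup_{0<|h|\le1}|h|^{-\eta}\|D_hy\|_r$. Choose $m\ge0$ with $2^{-m-1}<|h|\le2^{-m}$ and write
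$$y=y^{[0]}+\sum_{n=1}^m(y^{[n]}-y^{[n-1]})+(y-y^{[m]}).$$
We use the previous estimate for the step functions and (\ref{emb}) for the last term. By (\ref{dyadic}) we obtain, for $0\le\eta\ne1/p$,
$$\|(D_h\Theta)y\|_r\le C\Big(|h|^{1/2}\sum_{n=0}^m2^{n(1/p-\eta)}+|h|^{\alpha+\eta}\Big)Y_\eta\le C|h|^{\eta'}Y_\eta ,$$
where $\eta'=\min\{\frac12,\eta+\alpha\}$. Hence $Y_{\eta'}\le C(Z+Y_\eta)$. Starting from $Y_0\le3\|y\|_r$ we reach $\eta=1/2$ in finitely many steps; if the value $1/p$ occurs we replace it by a slightly smaller one.

For the last assertion take $y=\chi\Theta^{-1}\phi$ with $\chi\in C_c^\infty(\R)$, and note that $\Theta(\cdot+h)D_hy=(D_h\chi)\phi-(D_h\Theta)y$.\qed

\begin{lem}\label{half}
Suppose that $\tR\in\Nk_p$. Let $G\ge0$ be bounded and let $u$ be supported in $I$, with $G^{1/2}u\in W^{1,r}(\R;V)$ and $Bu=G^{1/2}g_1$ for some $g_1\in L^r(\R;V)$. Then $y=\tB u$ satisfies
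$$\|D_hy\|_r\le C\big(\|(G^{1/2}u)'\|_r+\|g_1\|_r+\|y\|_r\big)|h|^{1/2}\qquad(|h|\le1),$$
with $C$ independent of $G$ and $u$.
\end{lem}
{\sc Proof.} We have $\tR(\cdot+h)D_hy=D_hu-(D_h\tR)y$ and $D_hy=G^{1/2}D_h(cg_1)$. Take the inner product of the first identity with $D_hy$. Since $\|\xi\|^2\le C|((\tR(t)\xi,\xi))|$, we get
$$\|D_hy\|^2\le C\|D_h(G^{1/2}u)\|\,\|D_h(cg_1)\|+C\|(D_h\tR)y\|\,\|D_hy\|$$
almost everywhere. Thus
$$\|D_hy\|_r\le C|h|^{1/2}\|(G^{1/2}u)'\|_r^{1/2}\|g_1\|_r^{1/2}+C\|(D_h\tR)y\|_r ,$$
and Lemma \ref{boot} applies.\qed

The next lemma passes from constant vectors to functions of time. Given a chain, we set for $0<\eta\le1/2$
$$|y|_\eta=\|y\|_r+\sup_{0<|h|\le1}|h|^{-\eta}\|D_hy\|_r+\sup_{n\ge0}2^{n\eta}\|E_{>n}y\|_r .$$
Clearly
\begin{equation}\label{interp}
|y|_\sigma\le C|y|_{1/2}^{2\sigma}\|y\|_r^{1-2\sigma}.
\end{equation}

\begin{lem}\label{mult}
Let $(L_n)$ be a chain and let $\Lambda_j(t,s)\in\bound(V)$ be strongly measurable. Suppose that $\|\Lambda_j(t,s)\|\le K|t-s|^\alpha$ for $t\in I$, $|s-t|<1$, and that
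$$\sq{1_{\{j>n\}}\Lambda_j(t,s)\phi}_{p,I}\le K\|\phi\|\qquad(n\ge0,\ \phi\in L_n).$$
Then $\sq{\Lambda_j(t,s)y(s)}_{r,I}\le CK|y|_\sigma$, with $C=C(p,r,\sigma)$.
\end{lem}
{\sc Proof.} Put $y_n=E_{\le n}y^{[n]}$, $w_0=y_0$ and $w_n=y_n-y_{n-1}$. By (\ref{dyadic}),
$$\|y-y_n\|_r+\|w_n\|_r\le C2^{-n\sigma}|y|_\sigma .$$
In the $j$-th term of the bracket we write $y=(y-y_{j-1})+\sum_{n<j}w_n$. The first part contributes at most
$$CK\sum_{j\ge1}2^{j/2}2^{-j\alpha}\|y-y_{j-1}\|_r\le CK|y|_\sigma\sum_{j\ge1}2^{j(1/p-\sigma)} .$$
The function $w_n$ has a constant value $w_{n,Q}\in L_n$ on each dyadic interval $Q$ of length $2^{-n}$. If $t\in Q$, $j>n$ and $|s-t|<2^{-j}$, then $s$ lies in one of the three intervals $Q'$ equal or adjacent to $Q$. By H\"older's inequality and the assumption,
$$\sq{1_{\{j>n\}}\Lambda_j(t,s)w_n(s)}_{r,Q\cap I}\le K|Q|^{1/r-1/p}\sum_{Q'}\|w_{n,Q'}\| .$$
Summing the $r$-th powers over $Q$ we find
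$$\sq{1_{\{j>n\}}\Lambda_j(t,s)w_n(s)}_{r,I}\le CK2^{n/p}\|w_n\|_r\le CK2^{n(1/p-\sigma)}|y|_\sigma .$$
Both series converge because $\sigma>1/p$.\qed

We shall use this in the following form. Let $\tR\in\Nk_p$, and suppose that (\ref{Sp}) holds with constant $K$ for the chains $(L_{\max\{j,n\}})_{j\ge0}$, $n\ge0$. For $j\ge1$ the projections of such a chain are $1_{\{j>n\}}P_j$. Moreover $P_j(t)\tR(t)\phi=0$ for $\phi\in L_n$ and $j>n$, by (\ref{P1}). Hence Lemma \ref{mult} and (\ref{emb}) give
\begin{equation}\label{multS}
\sq{P_j(t)(\tR(s)-\tR(t))y(s)}_{r,I}\le C(K+1)|y|_\sigma ,
\end{equation}
where $C$ does not depend on the chain.

Our last lemma concerns the autonomous equation. Let $G$ be invertible with $0\le G\le M_1$. Its \emph{spectral chain} is the chain for which $E_j$ is the spectral projection of $G$ on $(2^{-j-1}M_1,2^{-j}M_1]$, $j\ge0$. Thus $L_j=V$ for large $j$. Set $m(\tau)=\min\{\tau^{1/2},\tau^{-1/2}\}$.

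\begin{lem}\label{kernel}
Let $B_0\in\bound(V)$ be coercive and let $A_0=G^{-1}B_0$. For $x\in V$, $\tau>0$ and $j\ge0$,
$$2^{j/2}\|E_jB_0A_0e^{-\tau A_0}x\|\le C\tau^{-3/2}m(2^j\tau)\min\{\|x\|,\ \tau\|A_0x\|,\ \tau^{-1}\|A_0^{-1}x\|\},$$
where $C$ depends only on $M_1$, $\|B_0\|$ and the coercivity constant.
\end{lem}
{\sc Proof.} For $\Rp\lambda\ge0$ the operator $\lambda G+B_0$ has the coercivity constant of $B_0$, and $\lambda(\lambda+A_0)^{-1}=1-(\lambda G+B_0)^{-1}B_0$. Hence $-A_0$ generates a bounded analytic semigroup on $V$, and $\|A_0^ne^{-\tau A_0}\|\le C\tau^{-n}$ for $0\le n\le3$. Let $\mu$ be the minimum in the statement and $\xi=A_0e^{-\tau A_0}x$. Then $\|\xi\|\le C\tau^{-1}\mu$ and $\|A_0\xi\|\le C\tau^{-2}\mu$. Since $B_0\xi=GA_0\xi$,
$$\|E_jB_0\xi\|\le C\min\{\|\xi\|,2^{-j}\|A_0\xi\|\}\le C\tau^{-1}\min\{1,(2^j\tau)^{-1}\}\mu ,$$
and it remains to multiply by $2^{j/2}$.\qed

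{\sc Proof of Theorem \ref{main}, sufficiency.} Assume $(S_p)$. By Lemmas \ref{normal} and \ref{boot}, $\tR$ and $\tB$ belong to $\Nk_p$ and satisfy (\ref{emb}). Fix $J$, $M_1$ and $r\in(1,p]$. We show that $\Cc_r(G,J)$ is bounded uniformly over the invertible $G$ with $0\le G\le M_1$. Lemma \ref{lsc}, applied to $G+1/n$, then gives the result for every pivot space.

\smallskip
\emph{Step 1: localization.} For invertible $G$, (\ref{probG}) is a linear differential equation with bounded coefficients, and it has a solution in $W^{1,r}(J;V)$. It suffices to find $\tau_0\in(0,\frac12]$ and $C$, independent of $G$, with the following property. If $u\in W^{1,r}(\R;V)$ is supported in an interval $I\subset J+[-1,1]$ of length $\tau_0$ and $Gu'+Bu=G^{1/2}g$, then
\begin{equation}\label{apriori}
Z:=\|G^{1/2}u'\|_r+\|G^{-1/2}Bu\|_r\le C\big(\|g\|_r+\|G^{1/2}u\|_r\big).
\end{equation}
Indeed, extend the datum $g$ of (\ref{probG}) by zero and solve on $\R$. If $\chi$ belongs to a smooth partition of unity, then $\chi u$ satisfies the equation with $\chi g+\chi'G^{1/2}u$ in place of $g$. So (\ref{apriori}) and (\ref{energy}) give the bound for $\Cc_r(G,J)$.

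\smallskip
\emph{Step 2: a representation formula.} We freeze $\tB$ but not the scalar factor $\gamma=1/c$, which is only measurable. For $s<t$ in $I$ put
$$\gamma_{t,s}=\frac1{t-s}\int_s^t\gamma,\qquad B_{t,s}=\gamma_{t,s}\tB(t),\qquad A_{t,s}=G^{-1}B_{t,s}.$$
Since $B=\gamma\tB$, the operator $B_{t,s}$ differs from the average of $B$ over $[s,t]$ by at most $C\tau_0^\alpha$. We fix $\tau_0$ so that this is less than $\delta/2$. Then the operators $B_{t,s}$ are uniformly bounded and coercive, and in particular $|\gamma_{t,s}|$ is bounded below.

Let $y=\tB u$. The derivative of $s\mapsto e^{-(t-s)A_{t,s}}u(s)$ is
$$e^{-(t-s)A_{t,s}}G^{-1}\Big(G^{1/2}g(s)+\gamma(s)\big(\tB(t)-\tB(s)\big)u(s)\Big).$$
Moreover $G^{-1}=A_{t,s}B_{t,s}^{-1}$ and $(\tB(t)-\tB(s))u(s)=\tB(t)(\tR(s)-\tR(t))y(s)$. Integrating in $s$ and applying $\tB(t)$, we obtain for $t\in I$
\begin{equation}\label{repr}
y(t)=\int_{s\in I,\ s<t}\gamma_{t,s}^{-1}B_{t,s}A_{t,s}e^{-(t-s)A_{t,s}}x(t,s)\,ds ,
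\end{equation}
where
$$x(t,s)=\sum_{k\ge0}B_{t,s}^{-1}G^{1/2}E_kg(s)+\frac{\gamma(s)}{\gamma_{t,s}}\sum_{k\ge0}\Phi_k(t,s),$$
$$\Phi_k(t,s)=P_k(t)\big(\tR(s)-\tR(t)\big)y(s).$$
Here $E_k$ and $P_k$ refer to the spectral chain of $G$, so that the sums are finite and $\sum_kE_k=\sum_kP_k(t)=1$.

\smallskip
\emph{Step 3: estimate of the blocks.} We apply Lemma \ref{kernel}, with $B_0=B_{t,s}$ and $\tau=t-s$, to each term of $x(t,s)$. Put $g_k=\|E_kg\|$.

For $x=B_{t,s}^{-1}G^{1/2}E_kg(s)$ we have $\|x\|\le C2^{-k/2}g_k(s)$ and $\|A_{t,s}x\|\le C2^{k/2}g_k(s)$. The minimum in the lemma is therefore at most $C\tau^{1/2}m(2^k\tau)g_k(s)$.

For $x=\Phi_k(t,s)$ we use (\ref{P2}) and the fact that $B_{t,s}$ is a scalar multiple of $B(t)$. From $B_{t,s}x\in L_k$ we get $\|A_{t,s}x\|\le C2^k\|x\|$, and from $x\perp L_{k-1}$ we get $\|A_{t,s}^{-1}x\|\le C\|Gx\|\le C2^{-k}\|x\|$. The minimum is now at most $Cm(2^k\tau)^2\|x\|$.

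We split the integral in (\ref{repr}) according to $2^{-i-1}\le t-s<2^{-i}$, $i\ge1$, and find
$$2^{j/2}\|E_jy(t)\|\le C\sum_{i\ge1}2^{-|j-i|/2}\sum_{k\ge0}\Big(2^{-|k-i|/2}\Mx g_k(t)+2^{-|k-i|}2^{i/2}\Av_i\|\Phi_k\|(t)\Big).$$
The $\ell^2$ norm in $j$ of the left hand side is comparable with $\|G^{-1/2}y(t)\|$. Also $Z\le\|g\|_r+C\|G^{-1/2}y\|_r$ by the equation. Young's inequality for sequences and (\ref{FS}) yield
\begin{equation}\label{Zest}
Z\le C\|g\|_r+C\sum_{l\in\Z}2^{-|l|}\sq{\Phi_{j+l}(t,s)}_{r,I},
\end{equation}
where $\Phi_k=0$ for $k<0$.

\smallskip
\emph{Step 4: conclusion.} For $j\ge1$ the operators $P_{j+l}$ are the projections of the shifted chain $(L_{j+l})_{j\ge0}$. The quantity $|y|_\sigma$ computed for this chain is at most $C2^{|l|\sigma}$ times the one computed for the spectral chain. Since $(S_p)$ is uniform over all chains, (\ref{multS}) and (\ref{Zest}) give
$$Z\le C\|g\|_r+C|y|_\sigma .$$
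We have $\|y\|_r\le CZ$ and $\|E_{>n}y\|_r\le C2^{-n/2}Z$, so $|y|_{1/2}\le CZ$ by Lemma \ref{half}. Finally $\delta\|u\|^2\le\|G^{-1/2}Bu\|\|G^{1/2}u\|$, whence $\|y\|_r^2\le CZ\|G^{1/2}u\|_r$. By (\ref{interp}),
$$Z\le C\|g\|_r+CZ^{\frac12+\sigma}\|G^{1/2}u\|_r^{\frac12-\sigma}.$$
As $Z$ is finite and $\sigma<1/2$, this implies (\ref{apriori}).\qed

\section{Time regularity as a consequence of maximal regularity}\label{sec4}

We now turn to the implication (b) $\Rightarrow$ (c). Since the form is only measurable, we must first show that it has some regularity. This part of the argument works for every $p$.

\begin{teo}\label{converse}
Let $\fra$ satisfy (i), (ii), (iii) and let $1<p<\infty$. Suppose that $\fra\in MR(p,H)$ for every pivot space $H$ in which $V$ is compactly embedded. Then $\tR\in\Nk_p$. If $p>2$, then also $B(t)/\fra(t,e,e)\in\Nk_p$, and the form $\fra(t,\cdot,\cdot)/\fra(t,e,e)$ satisfies (\ref{holder}) with $\beta=\frac12-\frac1p$ on every compact interval, outside a null set.
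\end{teo}

The hypothesis contains no uniformity with respect to $H$. Baire's theorem will provide a uniform bound, but only near some operator $G_0$ of finite rank, and hence only for chains which contain a subspace close to the range of $G_0$. The first lemma removes this restriction. It is here that the infinite dimension of $V$ is needed.

We say that a subspace $F'$ is \emph{$\eps$-close} to $F$ if $F'=(1+S)F$ for some $S\in\bound(V)$ with $\|S\|\le\eps$. Given a finite chain $(L_j)$, we denote by $P_j^{F'}$ the projections of the chain $(L_j+F')_{j\ge0}$.

\begin{lem}\label{removal}
Let $F\subset V$ have dimension $d<\infty$ and let $\eps>0$. There is $C=C(d,\eps,M,\delta)$ such that, for every finite chain and every $\phi\in V$,
$$\sq{P_j(t)R(s)\phi}_{p,I}\le C\sup_{F'}\,\sq{P_j^{F'}(t)R(s)\phi}_{p,I},$$
where $F'$ runs over the subspaces which are $\eps$-close to $F$.
\end{lem}
{\sc Proof.} Let $x_1,\dots,x_d$ be an orthonormal basis of $F$. Choose an orthonormal family $y_k^m$ ($1\le k\le d$, $m\ge1$) orthogonal to $F$ and to all the $L_j$. For real $\theta$ let $F_{m,\theta}$ be the span of the vectors $\zeta_k=y_k^m+\theta x_k$. It is $\eps$-close to $F$ when $\theta\ge1/\eps$. We shall extrapolate from such values to $\theta=0$.

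Fix $t$ and $x\in V$. Let $L$ be one of the $L_j$ and $\Pi=1-\Gamma_L$. Then
\begin{equation}\label{schur}
\Gamma_{L+F_{m,\theta}}x=\Gamma_Lx+\sum_kb_k\Pi R\zeta_k,\quad\mbox{where}\quad\sum_kb_k((\Pi R\zeta_k,\zeta_l))=((\Pi x,\zeta_l))
\end{equation}
for $1\le l\le d$. Indeed, this vector lies in $R(L+F_{m,\theta})$, and its difference with $x$ is orthogonal to $L$ and to every $\zeta_l$.

The matrix of the system is coercive. To see this, let $\zeta=\sum b_k\zeta_k$ and $w=\Pi R\zeta$. Then $w\in L^\perp$ and $\fra(t,w,\cdot)=((\zeta,\cdot))$ on $L^\perp$, so that
$$\Rp((w,\zeta))\ge\delta\|w\|^2\ge\delta M^{-2}\|E_{L^\perp}\zeta\|^2\ge\delta M^{-2}\sum|b_k|^2 .$$
Its determinant $q_L(\theta)$ therefore satisfies $(\delta M^{-2})^d\le|q_L(\theta)|\le C(1+\theta^2)^d$. By Cramer's rule, $q_L(\theta)$ and $q_L(\theta)\Gamma_{L+F_{m,\theta}}x$ are polynomials in $\theta$ of degree at most $2d$. Hence
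$$\theta\mapsto q_{L_j}(\theta)\,q_{L_{j-1}}(\theta)\,P_j^{F_{m,\theta}}x\qquad(j\ge1)$$
is a $V$-valued polynomial of degree at most $4d$. Lagrange interpolation at the points $\theta_i=i+1/\eps$, $0\le i\le4d$, gives
$$\|P_j^{F_{m,0}}(t)x\|\le C\sum_{i=0}^{4d}\|P_j^{F_{m,\theta_i}}(t)x\| .$$
For $\theta=0$ the right hand sides $((\Pi x,y_l^m))$ in (\ref{schur}) tend to $0$ as $m\to\infty$, and so $P_j^{F_{m,0}}(t)x\to P_j(t)x$. We take $x=R(s)\phi$ and apply Fatou's lemma.\qed

Next we attach a pivot space to a chain, in such a way that the $j$-th block relaxes in time $2^{-j}$, and we construct solutions close to the stationary ones.

\begin{lem}\label{test}
Assume the hypothesis of Theorem \ref{converse}. Fix $I$ and put $I'=I+[-2,2]$. There exist a finite dimensional subspace $F$ and positive constants $\eps$, $j_*$, $C$ with the following property. Let $j_0\ge j_*$ be an integer, and let $(L_j)$ be a finite chain such that $L_0=\dots=L_{j_0-1}$ and $L_0$ contains a subspace $\eps$-close to $F$. Then for every unit vector $x\in L_0$ there are $G\ge0$ and $u:I'\to V$ such that, with $\psi(t)=B(t)u(t)$ and $v(t)=u(t)-\Gamma_{L_0}(t)x$,
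\begin{itemize}
\item[1)] $\psi=G^{1/2}g_1$ and $\|G^{1/2}u\|_{W^{1,p}(I')}+\|g_1\|_{L^p(I')}+\|\psi\|_{L^p(I')}\le C$;
\item[2)] $\|v\|_{L^p(I')}\le C2^{-j_0/2}$ and $\|E_{>n}\psi\|_{L^p(I')}\le C2^{-n/2}$ for $n\ge0$;
\item[3)] $\sq{P_j(t)u(s)}_{p,I}+\sq{E_{\ge j}\psi(s)}_{p,I}\le C$.
\end{itemize}
\end{lem}
{\sc Proof.} Let $J=[a,b]=I+[-3,3]$. The compact non-negative operators on $V$ form a complete metric space for the norm. The injective ones are dense in it. They also form a $G_\delta$ set, namely $\bigcap_k\bigcup_n\{G:\|(1+nG)^{-1}v_k\|<1\}$, where $(v_k)$ is dense in $V$. By hypothesis this set is covered by the sets $\{G:\Cc_p(G,J)\le N\}$, $N\ge1$, which are closed by Lemma \ref{lsc}. By Baire's theorem one of them has an interior point. So there are $N$, $\rho>0$ and $G_0\ge0$ of finite rank such that
$$\Cc_p(G,J)\le N\quad\mbox{for all compact $G\ge0$ with }\|G-G_0\|\le3\rho .$$
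Let $F$ be the range of $G_0$. Choose $\eps$ so that $\|(1+S)G_0(1+S)^*-G_0\|\le\rho$ whenever $\|S\|\le\eps$, and $j_*\ge1$ so that $2^{-j_*}\le\rho$.

Given the chain, take such an $S$ with $(1+S)F\subset L_0$ and set
$$G_*=(1+S)G_0(1+S)^*+\rho E_0,\qquad G=G_*+\sum_{j\ge j_0}2^{-j}E_j .$$
The operator $G_*$ vanishes on $L_0^\perp$ and satisfies $\rho\le G_*\le\|G_0\|+2\rho$ on $L_0$. Thus $G$ is invertible on $L=\bigcup_jL_j$, vanishes on $L^\perp$, and $\Cc_p(G,J)\le N$.

Let $\chi$ be smooth, with $\chi(a)=0$ and $\chi=1$ on $I'$. Define $w$ on $J$ by the linear differential equation
$$Gw'+E_{\ge1}B(t)\Gamma_L(t)(\chi x+w)=0,\qquad w(a)=0,$$
in the finite dimensional space $L\ominus L_0$. Put $u=\Gamma_L(\chi x+w)$ and $\psi=Bu$. Then $E_Lu=\chi x+w$, $\psi$ takes its values in $L$, and $u$ solves (\ref{probG}) with
$$g=G_*^{-1/2}(\chi'G_*x+E_0\psi),\qquad\|g\|\le C(1+\|\psi\|).$$
For $k\ge1$ the equation for $w$ allows us to set
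$$z_k=2^{k/2}\|E_k\psi\|=2^{-k/2}\|E_kw'\|,\qquad z=\Big(\sum_kz_k^2\Big)^{1/2}=\|G^{1/2}w'\| .$$
We extend these functions by zero outside $J$. Note that $z_k=0$ for $k<j_0$, and that $\|z\|_p\le\|(G^{1/2}u)'\|_{L^p(J)}\le N\|g\|_{L^p(J)}$. On the other hand, by coercivity,
$$\|\psi\|^2\le C\Rp((u,\psi))=C\Rp\big[((\chi x,\psi))+((u,E_{\ge1}\psi))\big]\le C(1+2^{-j_0/2}z)\|\psi\| .$$
Hence $\|z\|_p\le C(1+2^{-j_0/2}\|z\|_p)$, with $C$ independent of $j_0$ and of the chain. After increasing $j_*$ we conclude that $\|z\|_p+\|\psi\|_{L^p(J)}\le C$.

This gives 1), with $g_1=g-(G^{1/2}u)'$, and the second estimate in 2). On $I'$ we have $E_0u=x$, so that
$$v=(1-\Gamma_{L_0})u=(1-\Gamma_{L_0})RE_{\ge1}\psi,\qquad\|v\|\le C2^{-j_0/2}z ,$$
which completes 2). Finally, by (\ref{P1}),
$$P_j(t)u(s)=P_j(t)E_{\le j}(u(s)-u(t))+P_j(t)R(t)E_{\ge j}\psi(t).$$
For $t\in I$ and $|s-t|<2^{-j}$ we have
$$\|E_{\le j}(u(s)-u(t))\|\le\sum_{k=1}^j\Big|\int_t^s\|E_kw'\|\Big|\le C2^{-j}\sum_{k=1}^j2^{k/2}\Mx z_k(t),$$
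while $\|E_{\ge j}\psi\|\le\sum_{k\ge j}2^{-k/2}z_k$. Therefore
$$2^{j/2}\Av_j\big(\|P_j(t)u(s)\|+\|E_{\ge j}\psi(s)\|\big)\le C\sum_k2^{-|j-k|/2}\Mx z_k(t),$$
and 3) follows from Young's inequality and (\ref{FS}).\qed

Let $d=\dim F$, and consider a chain as in Lemma \ref{test} with $\dim L_0\le d+1$. Let $(x_i)$ be an orthonormal basis of $L_0$, and let $u_i,v_i$ be the corresponding functions. For $\phi\in L_0$ and $s\in I'$,
$$R(s)\phi=\Gamma_{L_0}(s)E_0R(s)\phi=\sum_i((R(s)\phi,x_i))\,(u_i(s)-v_i(s)).$$
The coefficients are bounded by $\|\phi\|/\delta$, so that 3) gives
\begin{equation}\label{reduce}
\sq{P_j(t)R(s)\phi}_{p,I}\le C\|\phi\|\Big(1+\max_i\,\sq{P_j(t)v_i(s)}_{p,I}\Big).
\end{equation}

{\sc Proof of Theorem \ref{converse}.} We verify the hypothesis of Lemma \ref{normal}. Fix $I$ and take the elementary chain given by $\phi$ and $k$. The estimate is trivial for $k<j_*$, so let $k\ge j_*$. By the strong convergence recalled in Section \ref{galerkin} and Fatou's lemma, we may replace $V$ in the chain by a finite dimensional subspace $L$ containing $\phi$. By Lemma \ref{removal} it then suffices to consider the chains
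$$L_j=\C\phi+F'\quad(0\le j<k),\qquad L_j=L+F'\quad(j\ge k),$$
with $F'$ $\eps$-close to $F$. Lemma \ref{test} applies to them with $j_0=k$. Only the term $j=k$ is present in the bracket, so
$$\sq{P_j(t)v_i(s)}_{p,I}\le C2^{k/2}\|v_i\|_{L^p(I')}\le C$$
by 2). Now (\ref{reduce}) gives (\ref{Sp}) for the elementary chains, and therefore $\tR\in\Nk_p$.

If $p>2$, then $\tB\in\Nk_p$ by Lemma \ref{boot}. The scalar function $((\tB(t)e,e))$ has the same regularity and its modulus is bounded above and below. Hence $B(t)/\fra(t,e,e)=\tB(t)/((\tB(t)e,e))$ belongs to $\Nk_p$, and (\ref{emb}) gives the H\"older estimate.\qed

{\sc Proof of Theorem \ref{main}, necessity.} Assume (b). By Theorem \ref{converse} we know that $\tR\in\Nk_p$. Fix $I$ and $\sigma\in(1/p,1/2)$, and take $r=p$ in the definition of $|\cdot|_\sigma$.

Let $K_\nu$ be the best constant in (\ref{Sp}) for the chains which are constant for $j\ge\nu$. It is finite, since the bracket then has at most $\nu$ terms. By monotone convergence it suffices to bound $K_\nu$ for large $\nu$. As in the previous proof, $K_\nu$ is also the best constant for the finite chains of this kind. Let $j_*\le j_0\le\nu$. The constants $C$ below depend neither on $j_0$ nor on $\nu$.

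Consider first a chain as in Lemma \ref{test}, constant for $j\ge\nu$ and with $\dim L_0\le d+1$. Let $u,\psi,v$ correspond to a unit vector $x\in L_0$. Take a smooth function $\chi_1$, supported in $I'$ and equal to $1$ on $I+[-1,1]$, and put
$$y=\chi_1\tB v=\tB(\chi_1u)-\chi_1\big(E_0\tR|_{L_0}\big)^{-1}x ,$$
where we used (\ref{Gamma}). We claim that $|y|_{1/2}\le C$. The increments of the first term are $O(|h|^{1/2})$ in $L^p$ by 1) and Lemma \ref{half}. The same holds for the second term, because $E_0\tR|_{L_0}$ is a matrix of size at most $d+1$ with uniformly bounded inverse and $\tR\in\Nk_p$. Finally $E_{>n}y=\chi_1cE_{>n}\psi$ is controlled by 2). This proves the claim. Since $\|y\|_p\le C2^{-j_0/2}$, (\ref{interp}) gives
$$|y|_\sigma\le C2^{-j_0(1/2-\sigma)}.$$
For $t\in I$ and $|s-t|<1$ we have, by (\ref{P1}),
$$P_j(t)v(s)=P_j(t)\big(\tR(s)-\tR(t)\big)y(s)+c(s)P_j(t)\tR(t)E_{\ge j}\psi(s).$$
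We estimate the first term by (\ref{multS}), which holds with $K=K_\nu$, and the second by 3). Then (\ref{reduce}) becomes
\begin{equation}\label{small}
\sq{P_j(t)R(s)\phi}_{p,I}\le C\big(1+2^{-j_0(1/2-\sigma)}K_\nu\big)\|\phi\|\qquad(\phi\in L_0).
\end{equation}

Now take any finite chain which is constant for $j\ge\nu$, and $\phi\in L_0$. Replace $L_0,\dots,L_{j_0-1}$ by $\C\phi$. This changes only the projections $P_j$ with $j\le j_0$, and these contribute at most $C2^{j_0/2}\|\phi\|$ to the bracket. If we add to the new chain a subspace $\eps$-close to $F$, we obtain a chain for which (\ref{small}) holds. Lemma \ref{removal} therefore yields
$$K_\nu\le C2^{j_0/2}+C2^{-j_0(1/2-\sigma)}K_\nu .$$
We fix $j_0$ so large that the last term is at most $K_\nu/2$. Then $K_\nu$ is bounded independently of $\nu$, and $(S_p)$ holds.\qed

\begin{os}
{\rm For $p=2$, maximal regularity in all pivot spaces implies $\tR\in\Nk_2$, and it follows from $(S_q)$ for any $q>2$. Continuity cannot be deduced in this case. A symmetric form with one jump has maximal $L^2$ regularity in every $H$ by \cite{Dier}, and its increments are exactly of order $|h|^{1/2}$ in $L^2$.}
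\end{os}

\section{Applications at the critical exponent}

We first verify $(S_p)$ without using the projections at all.

\begin{prop}\label{sobolev}
Let $\fra$ satisfy (i), (ii), (iii) and let $2<p<\infty$. Suppose that, for every $v\in V$ and every $I$,
\begin{equation}\label{strong}
\int_I\Big(\int_{|s-t|<1}\frac{\|\fra(s,v,\cdot)-\fra(t,v,\cdot)\|_{V'}^2}{|s-t|^2}\,ds\Big)^{p/2}dt<\infty .
\end{equation}
Then $\fra\in MR(r,H)$ for every pivot space $H$ and every $r\in(1,p]$.
\end{prop}
{\sc Proof.} By the Cauchy-Schwarz inequality and (\ref{strong}), the seminorm
$$v\mapsto\sq{(B(s)-B(t))v}_{p,I}$$
is finite on $V$. It is lower semicontinuous by Fatou's lemma, hence bounded. In particular $B\in\Nk_p$ by (\ref{osc}), and $R\in\Nk_p$ by Lemma \ref{boot}. We apply Lemma \ref{mult} with $r=p$, $L_n=V$, $\Lambda_j(t,s)=B(s)-B(t)$ and $y=\chi R\phi$, where $\chi\in C_c^\infty(\R)$ equals $1$ on $I+[-1,1]$. This gives
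$$\sq{(B(s)-B(t))R(s)\phi}_{p,I}\le C\|\phi\|.$$
For any chain, $\phi\in L_0$ and $j\ge1$ we have
$$P_j(t)R(s)\phi=P_j(t)(R(s)-R(t))\phi=P_j(t)R(t)(B(t)-B(s))R(s)\phi .$$
Thus $(S_p)$ holds, and Theorem \ref{main} applies.\qed

The expression in (\ref{strong}) is the one by which Stein \cite{Stein} describes the Bessel potential space $H^{1/2,p}$. It is finite for all $p$ under (\ref{holder}) with $\beta>1/2$. It is also finite if the form has a non-decreasing modulus of continuity $\omega$ with $\int_0^1\omega(h)h^{-3/2}dh<\infty$, since then $\omega(h)\le Ch^{1/2}$. So the proposition contains the Hilbert space theorems of \cite{OS} and \cite{HO}, for zero initial data.

For symmetric forms the projections $P_j(t)$ are mutually orthogonal with respect to the inner product $\fra(t,\cdot,\cdot)$. Hence
\begin{equation}\label{bessel}
\sum_j\|P_j(t)x\|^2\le\frac M\delta\|x\|^2 ,
\end{equation}
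and this allows us to go beyond (\ref{strong}).

Let $\U$ be a separable real Hilbert space with norm $|\cdot|$ and orthonormal basis $(e_i)$. Let $\frb(z,u,v)=((\mathsf B(z)u,v))$, $z\in\U$, be symmetric forms on $V$. We assume that the following conditions hold, uniformly on each bounded subset of $\U$:
\begin{itemize}
\item[B1)] the forms $\frb(z,\cdot,\cdot)$ satisfy (ii) and (iii);
\item[B2)] $\mathsf B:\U\to\bound(V)$ is differentiable, and $\mathsf B'$ is H\"older continuous with some exponent $\theta\in(0,1]$;
\item[B3)] $\sum_i\|(\mathsf B'(z)e_i)v\|^2\le C\|v\|^2$ for $v\in V$.
\end{itemize}
Condition B3) is automatic if $\dim\U<\infty$, and also in the examples below. By an \emph{It\^o process} we mean a $\U$-valued process
$$X_t=X_0+\int_0^tb_s\,ds+\int_0^t\Sigma_s\,d\mathcal W_s\qquad(0\le t\le T),$$
where $\mathcal W$ is a cylindrical Wiener process, $b$ and $\Sigma$ are progressively measurable, and $|b_s|$ and the Hilbert-Schmidt norm of $\Sigma_s$ are almost surely bounded on $[0,T]$. Paths are extended to $\R$ by their values at $0$ and $T$.

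\begin{teo}\label{paths}
Assume B1), B2), B3) and let $\fra(t,\cdot,\cdot)=\frb(X_t,\cdot,\cdot)$.
\begin{itemize}
\item[1)] If $X:[0,T]\to\U$ is H\"older continuous of order $1/2$, then $\fra\in MR(p,H)$ for every pivot space $H$ and every $p\in(1,\infty)$.
\item[2)] If $X$ is an It\^o process, the same conclusion holds almost surely.
\end{itemize}
\end{teo}

In 2) the exceptional set does not depend on $H$, $p$ or $f$; in particular $f$ need not be adapted. The property of the paths that we use is the following. Put
$$\omega_j(t)=2^{j/2}\sup_{|s-t|\le2^{-j}}|X_s-X_t| ,$$
and let $\mathcal Q_j$ be the family of dyadic intervals of length $2^{-\lfloor j/2\rfloor}$.

\begin{lem}\label{ito}
Almost every path of an It\^o process is H\"older continuous of every order less than $1/2$ and satisfies, for all $p\in(2,\infty)$,
\begin{equation}\label{avg}
\sup_{j\ge1}\ \sup_{Q\in\mathcal Q_j}\ \frac1{|Q|}\int_Q\omega_j^p\,dt<\infty .
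\end{equation}
\end{lem}
{\sc Proof.} By truncation and the locality of the stochastic integral we may suppose that $b$ and $\Sigma$ are bounded by a deterministic constant. The H\"older continuity then follows from the Burkholder-Davis-Gundy inequality and Kolmogorov's criterion. It suffices to prove (\ref{avg}) for each integer $p$.

Fix $j$ and put $t_k=k2^{-j}$ and $\xi_k=2^{j/2}\sup_{t_k\le t\le t_{k+1}}|X_t-X_{t_k}|$. On $[t_k,t_{k+1}]$ we have $\omega_j\le2(\xi_{k-1}+\xi_k+\xi_{k+1})$. It is therefore enough to bound the averages of $\xi_k^p$ over the indices with $t_k\in Q$, for $Q\in\mathcal Q_j$.

The Burkholder-Davis-Gundy inequality gives $\mathbb E(\xi_k^q\,|\,\mathcal F_{t_k})\le C_q$ for all $q\ge2$. Thus the variables $\xi_k^p-\mathbb E(\xi_k^p\,|\,\mathcal F_{t_k})$ are martingale differences with bounded fourth moments. Each $Q$ contains $n\ge2^{j/2}$ points $t_k$. By Burkholder's inequality, the average of these $n$ differences has fourth moment at most $Cn^{-2}\le C2^{-j}$. Hence the average of $\xi_k^p$ exceeds $C_p+1$ with probability at most $C2^{-j}$. At most $C2^{j/2}$ intervals of $\mathcal Q_j$ meet $[0,T]$, and the Borel-Cantelli lemma concludes the proof.\qed

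{\sc Proof of Theorem \ref{paths}.} A $1/2$-H\"older path obviously has the properties stated in Lemma \ref{ito}. We fix a path with these properties and verify $(S_p)$ for every $p>2$. Choose $\beta<1/2$ with $\beta(1+\theta)>1/2$, and let $I$ have integer endpoints.

Take a chain and a unit vector $\phi\in L_0$. The derivative of $z\mapsto\mathsf B(z)^{-1}\phi$ at $X_t$ is the operator $\Psi(t):\U\to V$ given by
$$\Psi(t)\xi=-R(t)(\mathsf B'(X_t)\xi)R(t)\phi .$$
By B2) it is H\"older continuous of order $\theta\beta$ in $t$, and by B3) $\sum_i\|\Psi(t)e_i\|^2\le C$. Let $\kappa_j(t)$ be the operator norm of $P_j(t)\Psi(t)$. From (\ref{bessel}) and (\ref{GammaLip}) we get
$$\sum_j\kappa_j(t)^2\le\sum_i\sum_j\|P_j(t)\Psi(t)e_i\|^2\le C,\qquad|\kappa_j(t)-\kappa_j(t')|\le C|t-t'|^{\theta\beta},$$
with constants independent of $j$, $\phi$ and the chain. Let $\bar\kappa_j$ be the step function equal to $\inf_Q\kappa_j$ on each $Q\in\mathcal Q_j$. Then $\sum_j\bar\kappa_j^2\le C$ and $\kappa_j\le\bar\kappa_j+C2^{-j\theta\beta/2}$.

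Since $P_j(t)R(t)\phi=0$ for $j\ge1$, Taylor's formula gives
$$\|P_j(t)R(s)\phi\|\le\kappa_j(t)|X_s-X_t|+C|X_s-X_t|^{1+\theta}.$$
Therefore
$$2^{j/2}\Av_j\|P_j(t)R(s)\phi\|\le2\bar\kappa_j(t)\omega_j(t)+C2^{-j\theta\beta/2}\omega_j(t)+C2^{j(1/2-\beta(1+\theta))}.$$
By (\ref{avg}) and the choice of $\beta$, the last two terms have summable norms in $L^p(I)$. For the first one we use H\"older's inequality with the weights $\bar\kappa_j^2$, and then (\ref{avg}) on each $Q\in\mathcal Q_j$:
$$\int_I\Big(\sum_j\bar\kappa_j^2\omega_j^2\Big)^{p/2}dt\le C\sum_j\int_I\bar\kappa_j^2\omega_j^p\,dt\le C\sum_j\int_I\bar\kappa_j^2\,dt\le C .$$
This proves $(S_p)$, and the conclusion follows from Theorem \ref{main}.\qed

\begin{os}
{\rm Let $\fra_0$ and $\fra_1$ be bounded, coercive and symmetric forms which are not proportional. Let $\fra(t)=\fra_0+e^{X_t}\fra_1$, where $X$ is a fractional Brownian motion on $[0,T]$ with Hurst index $h$. Then, almost surely, $\fra\in MR(p,H)$ for all $p$ and all $H$ if and only if $h\ge1/2$. One implication is Theorem \ref{paths}. For the other, choose $v$ so that $\fra(t,v,v)/\fra(t,e,e)$ is a non-constant function of $X_t$. This function is smooth and its derivative does not vanish. By Theorem \ref{converse}, $X$ must then be H\"older continuous of every order less than $1/2$, which is almost surely false for $h<1/2$.}
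\end{os}

\vspace{.3cm}
\noindent{\bf Examples.}
\medskip

Both examples use the following observation. If $S:\U\to L^\infty(\Omega)$ is linear and bounded, then $\sum_i|(Se_i)(x)|^2\le2\|S\|^2$ a.e. To see this, apply $S$ to the finite rational combinations of the $e_i$ and take real and imaginary parts. Hence
\begin{equation}\label{HS}
\sum_i\|(Se_i)g\|_{L^2}^2\le2\|S\|^2\|g\|_{L^2}^2\qquad(g\in L^2(\Omega)).
\end{equation}
Below, $X$ is a $1/2$-H\"older path or an It\^o process in $\U$. In the second case the conclusions hold almost surely.

\medskip
1) {\it Elliptic operators with measurable coefficients.} Let $\Omega\subset\R^N$ be any non-empty open set and let $V$ be a closed subspace of $H^1(\Omega)$ containing $H^1_0(\Omega)$. Let $(a_{kl}(z,x))$ be hermitian matrices, uniformly bounded and uniformly elliptic. Suppose that $z\mapsto a_{kl}(z,\cdot)\in L^\infty(\Omega)$ has a derivative which is H\"older continuous on bounded sets. The forms
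$$\frb(z,u,v)=\sum_{k,l=1}^N\int_\Omega a_{kl}(z,x)\,\partial_lu\,\overline{\partial_kv}\,dx+\int_\Omega u\overline v\,dx$$
satisfy B1) and B2), and B3) follows from (\ref{HS}). Hence the equation
$$\partial_tu-{\rm div}\,(a(X_t,x)\nabla u)=f,\qquad u(0)=0,$$
with the boundary conditions determined by $V$, has maximal $L^p-L^2(\Omega)$ regularity for all $p\in(1,\infty)$.

Lipschitz dependence on $z$ would not be enough. Take $\U=L^2(0,1)$ and $X_t=1_{[0,t]}$, so that $|X_t-X_s|=|t-s|^{1/2}$. Niebel \cite{Niebel} constructs a bounded, uniformly elliptic, real coefficient $a_0(t,x)$ on $[0,1]\times(0,\pi)$, with $|a_0(t,x)-a_0(s,x)|\le K|t-s|^{1/2}$, for which the Dirichlet problem does not have maximal $L^2$ regularity. The function
$$a(z,x)=\min\Big\{\sup a_0,\ \inf_t\big(a_0(t,x)+K|z-X_t|\big)\Big\}$$
is bounded, uniformly elliptic and Lipschitz in $z$, and $a(X_t,x)=a_0(t,x)$.

\medskip
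2) {\it Schr\"odinger operators.} Let $0\le W\in L^1_{loc}(\R^N)$ and let $V$ be the Hilbert space of all $u\in H^1(\R^N)$ with $\int W|u|^2dx<\infty$. Suppose that $0<c_1\le\mu(z,x)\le c_2$ and that $z\mapsto\mu(z,\cdot)\in L^\infty(\R^N)$ has a H\"older continuous derivative, uniformly on each bounded subset of $\U$. The forms
$$\frb(z,u,v)=\int_{\R^N}\nabla u\cdot\overline{\nabla v}\,dx+\int_{\R^N}\big(1+\mu(z,x)W(x)\big)u\overline v\,dx$$
satisfy B1) and B2), and B3) is (\ref{HS}) with $g=W^{1/2}u$. Therefore, with $m(t,x)=\mu(X_t,x)W(x)$, the equation
$$\partial_tu-\Delta u+m(t,\cdot)u=f,\qquad u(0)=0,$$
has maximal $L^p-L^2(\R^N)$ regularity for all $p\in(1,\infty)$. This applies for instance to $m(t,x)=\sum_{i=1}^ne^{X^i_t}W_i(x)$, where the $W_i$ are arbitrary non-negative locally integrable functions and $(X^1,\dots,X^n)$ is a Brownian motion or a $1/2$-H\"older path.

\begin{thebibliography}{99}

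\bibitem{AO} {\sc M. Achache, E.M. Ouhabaz}, Lions' maximal regularity problem with $H^{1/2}$-regularity in time, {\em J. Differential Equations} {\bf 266} (2019), 3654--3678.

\bibitem{AT} {\sc P. Acquistapace, B. Terreni}, A unified approach to abstract linear nonautonomous parabolic equations, {\em Rend. Sem. Mat. Univ. Padova} {\bf 78} (1987), 47--107.

\bibitem{ADF} {\sc W. Arendt, D. Dier, S. Fackler}, J.L. Lions' problem on maximal regularity, {\em Arch. Math.} {\bf 109} (2017), 59--72.

\bibitem{AE} {\sc P. Auscher, M. Egert}, On non-autonomous maximal regularity for elliptic operators in divergence form, {\em Arch. Math.} {\bf 107} (2016), 271--284.

\bibitem{BMV} {\sc S. Bechtel, C. Mooney, M. Veraar}, Counterexamples to maximal regularity for operators in divergence form, {\em Arch. Math.} {\bf 123} (2024), 199--209.

\bibitem{deSimon} {\sc L. de Simon}, Un'applicazione della teoria degli integrali singolari allo studio delle equazioni differenziali lineari astratte del primo ordine, {\em Rend. Sem. Mat. Univ. Padova} {\bf 34} (1964), 205--223.

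\bibitem{Dier} {\sc D. Dier}, Non-autonomous maximal regularity for forms of bounded variation, {\em J. Math. Anal. Appl.} {\bf 425} (2015), 33--54.

\bibitem{DZ} {\sc D. Dier, R. Zacher}, Non-autonomous maximal regularity in Hilbert spaces, {\em J. Evol. Equ.} {\bf 17} (2017), 883--907.

\bibitem{Fa1} {\sc S. Fackler}, J.-L. Lions' problem concerning maximal regularity of equations governed by non-autonomous forms, {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 34} (2017), 699--709.

\bibitem{Fa2} {\sc S. Fackler}, Nonautonomous maximal $L^p$-regularity under fractional Sobolev regularity in time, {\em Anal. PDE} {\bf 11} (2018), 1143--1169.

\bibitem{FS} {\sc C. Fefferman, E.M. Stein}, Some maximal inequalities, {\em Amer. J. Math.} {\bf 93} (1971), 107--115.

\bibitem{HO} {\sc B.H. Haak, E.M. Ouhabaz}, Maximal regularity for non-autonomous evolution equations, {\em Math. Ann.} {\bf 363} (2015), 1117--1145.

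\bibitem{HM} {\sc M. Hieber, S. Monniaux}, Pseudo-differential operators and maximal regularity results for non-autonomous parabolic equations, {\em Proc. Amer. Math. Soc.} {\bf 128} (2000), 1047--1053.

\bibitem{lions} {\sc J.L. Lions}, {\em \'Equations diff\'erentielles op\'erationnelles et probl\`emes aux limites}, Springer, 1961.

\bibitem{Niebel} {\sc L. Niebel}, Lions' maximal regularity problem for divergence-form differential operators: failure at the $\frac12$-H\"older endpoint, preprint (2026), arXiv:2608.11194.

\bibitem{OS} {\sc E.M. Ouhabaz, C. Spina}, Maximal regularity for non-autonomous Schr\"odinger type equations, {\em J. Differential Equations} {\bf 248} (2010), 1668--1683.

\bibitem{SS} {\sc V. Shakhmurov, R. Shahmurov}, Banach analogues of fundamental Hilbert space theorems, preprint (2026), arXiv:2612.18395.

\bibitem{Simon} {\sc J. Simon}, Sobolev, Besov and Nikolskii fractional spaces: imbeddings and comparisons for vector valued spaces on an interval, {\em Ann. Mat. Pura Appl.} {\bf 157} (1990), 117--148.

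\bibitem{Stein} {\sc E.M. Stein}, The characterization of functions arising as potentials, {\em Bull. Amer. Math. Soc.} {\bf 67} (1961), 102--104.

\end{thebibliography}

\end{document}
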